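# Tensor-on-Tensor Regression: Global Convergence without Warm Starts, Condition Numbers, or Known Ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider regression of a tensor response on a Gaussian tensor covariate when the coefficient tensor has low Tucker rank. The guarantees of Luo and Zhang for this model are local. Their warm starts cover four special cases, and for tensor covariates the required sample size grows with the condition number and the input rank. We give a polynomial-time estimator that converges linearly from an arbitrary start, for all covariate and response orders, with no rank as input. For a scalar response and an order-$d$ covariate of side $p$, a coefficient of rank $r$ is recovered from $O(rp^{d/2}+r^d)$ samples, whatever its singular values. Under noise, the estimator attains the minimax rate of the true rank, apart from the energy of singular values below an explicit threshold. Low-degree polynomial bounds indicate that this threshold is sharp up to logarithms for bounded ranks. The key step is a chaining argument over subspaces alone, which lets all iterations share one sample.

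**Keywords:** tensor-on-tensor regression, global convergence, condition number, rank adaptation, statistical-computational gaps.

## 1 Introduction

Multiway arrays occur as both predictors and outcomes in imaging and in relational data. The tensor-on-tensor regression model (Lock, 2018) links them through

$$
\mathcal Y_i=\langle \mathcal A_i,X^*\rangle_*+\mathcal E_i,\qquad i=1,\dots,n. \tag{1}
$$

The covariate $\mathcal A_i$ has size $p_1\times\dots\times p_d$, the response has size $p_{d+1}\times\dots\times p_{d+m}$, and $\langle\cdot,\cdot\rangle_*$ contracts the first $d$ modes. The unknown $X^*\neq0$ has Tucker rank $\mathbf r^*$. The case $m=0$ is scalar-on-tensor regression.

### 1.1 Central Questions

The main theorems of Luo and Zhang (2024), cited below as LZ, concern Riemannian gradient descent (RGD) and Riemannian Gauss–Newton (RGN). Both converge to a statistically optimal estimate when started within $c\underline\lambda$ of $X^*$, where $\underline\lambda$ is the least nonzero singular value among the unfoldings of $X^*$. LZ construct such a start in four special cases and leave the general one open.

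> *1. Is there a globally convergent, efficient method for all $d$, $m$ and $\mathbf r^*$?*

For $m=0$, side $p$, true rank $r$, input rank $r'\ge r$ and noise level $\sigma$, their Theorem 5 requires

$$
n\gtrsim \frac{\|X^*\|_{\rm F}^2+\sigma^2}{\underline\lambda^2}\,\big(p^{d/2}+pr'+r'^d\big). \tag{2}
$$

Even without noise, one small singular value makes (2) arbitrarily large.

> *2. Can the sample size be made independent of the singular values?*

Both (2) and the resulting error bound grow with $r'$.

> *3. Can the sample size and the error depend on the true rank only?*

### 1.2 Our Contributions

We answer all three questions affirmatively under the Gaussian ensemble design of LZ.

**(Global convergence)** Theorem 1 shows that a hard thresholding iteration with a least squares refit contracts from every starting point. It reuses one sample throughout and assumes nothing about the singular values. Table 1 compares sample sizes. For large ranks, ours is of the order of the number of parameters.

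| Method | Sufficient sample size | Rank as input |
|---|---|---|
| Square reshaping (Mu et al., 2014) | $r^{\lfloor d/2\rfloor}p^{\lceil d/2\rceil}$ | no |
| Regularized GD, $d=3$ (Han et al., 2022) | $\kappa^4rp^{3/2}$ | yes |
| ScaledGD, $d=3$ (Tong et al., 2022) | $\kappa^2r^{3/2}p^{3/2}$ | yes |
| RGD and RGN (LZ) | $\kappa^2r(p^{d/2}+pr'+r'^d)$ | $r'\ge r$ |
| This paper | $rp^{d/2}+r^d$ | no |

*Table 1. Noiseless scalar-on-tensor regression. Here $\kappa$ is the ratio of the largest singular value of the unfoldings to $\underline\lambda$. The second and third rows give leading terms, as tabulated by Tong et al.*

**(General orders and unknown rank)** Theorems 2 and 3 give an oracle inequality for every $d$ and $m$. In Theorem 3, our main result, all quantities refer to the true rank. We also obtain the missing general initialization for RGN.

**(Computational limits)** The signal threshold in our bound has a term that is governed by the response dimension. Theorem 4 gives a matching low-degree lower bound.

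### 1.3 Related Prior Work

Tensor iterative hard thresholding was studied by Rauhut et al. (2017), whose convergence result needs an unverified assumption on the truncation step. Chen et al. (2019) and Goulart and Favier (2017) avoid that assumption, at sample sizes far above $p^{d/2}$. The nonconvex methods in Table 1 reach $p^{d/2}$ through a spectral start followed by local analysis. The recent convergence theorem of Zhou and Zhang (2026) is also local. To our knowledge, no earlier guarantee is both free of $\kappa$ and of order $p^{d/2}$ for all $d$.

Cai et al. (2020) announce a bound of order $pr^2+r^{d+1}$ for RGD started from one truncated higher-order SVD. For $r=1$ and $d\ge3$, that start is uninformative when $n\ll p^{d/2}$ (Ben Arous et al., 2023). The bound also conflicts with the low-degree evidence in LZ, so we do not use it as a benchmark.

Our algorithms combine known components. Algorithm 1 is a Tucker version of hard thresholding pursuit (Foucart, 2011), with the sequential truncation of Vannieuwenhoven et al. (2012). Eliminating the core by least squares is variable projection (Golub and Pereyra, 1973). Three further devices come from LZ: estimating the response modes first, which they do at rank one; their one-iteration orthogonal iteration; and choosing the rank by validation, which they examine numerically. In additive tensor denoising, spectral guarantees free of $\kappa$ were already known (Zhang and Xia, 2018; see also Lee and Wang, 2023). Regression is harder because the largest components of $X^*$ generate noise that masks the smallest.

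### 1.4 Organization of the Paper

Section 2 presents the algorithms, Section 3 their theory, and Section 4 special cases. Section 5 treats computational limits, Section 6 states the technical tools, and Section 7 concludes. All proofs are in the Supplement.

### 1.5 Notation and Preliminaries

Put $D=d+m$, $P=\prod_{k\le d}p_k$ and $Q=\prod_{k>d}p_k$. Order the covariate modes so that $p_1=\max_{k\le d}p_k$. Let $\bar p$ and $\underline p$ be the largest and smallest of $p_1,\dots,p_D$. We view $X^*$ as a $P\times Q$ matrix when convenient, so that (1) reads

$$
Y=AX^*+E,\qquad A\in\mathbb R^{n\times P}.
$$

Under the *Gaussian ensemble design*, $A$ and $E$ are independent, with i.i.d. $N(0,1/n)$ and $N(0,\sigma^2/n)$ entries respectively. A *batch* is an independent copy of $(A,Y)$. We use four batches, hence $4n$ observations.

We write $\mathcal M_k$ for the mode-$k$ unfolding, $\times_k$ for the mode-$k$ product, and $\lambda_{kj}$ for the $j$th singular value of $\mathcal M_k(X^*)$. The set $\mathbb O_{p,r}$ consists of the $p\times r$ matrices with orthonormal columns, and $U_\perp$ is an orthonormal complement of $U$. The matrix ${\rm SVD}_r(M)$ holds $r$ leading eigenvectors of $MM^\top$. Orthogonal projections are denoted by $\Pi$. For a tuple $U=(U_1,\dots,U_d)$, ${\rm span}(U)\subset\mathbb R^P$ is the tensor product of the column spaces and $\Pi_U$ projects onto it. The operator norm is $\|\cdot\|$, and

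$$
\|Z\|_{\mathbf r}=\sup_{U_k\in\mathbb O_{p_k,r_k}}\|Z\times_{k\le D}U_k^\top\|_{\rm F}.
$$

For a rank vector $\mathbf r$ with $1\le r_k\le p_k$, define

$$
\bar r=\max_{k\le d}r_k,\quad K=\prod_{k\le d}r_k,\quad q=\prod_{k>d}r_k,\quad df=\sum_{k\le D}p_kr_k+Kq,\quad h=\sqrt P+p_1,
$$

$$
\tau^2=\frac{\sigma^2}{n}\Big(qh+\sqrt{(n\wedge P)Q}+\bar p\Big). \tag{3}
$$

A star means that the quantity is evaluated at $\mathbf r^*$. Since $(r_k^*)^2\le K^*q^*$, our $df^*$ agrees with the degrees of freedom in LZ up to a constant. The constants $C,c,C_0$ depend only on $d$ and $m$, and $C,c$ may change between occurrences.

## 2 Algorithms for Tensor-on-Tensor Regression

### 2.1 Tucker Pursuit

Given responses $Y$ with any number of columns and a tuple $U$, let $X(U)$ minimize $\|Y-AX'\|_{\rm F}$ over all $X'$ with columns in ${\rm span}(U)$. If there are several minimizers, take the one of least norm.

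**Algorithm 1 (Tucker pursuit).** Start from any $U_k^0\in\mathbb O_{p_k,r_k}$, $k\le d$. For $t=0,1,\dots$:

1. Set $X^t=X(U^t)$ and $G^t=X^t+A^\top(Y-AX^t)$.
2. For $k=1,\dots,d$ in this order, set $U_k^{t+1}={\rm SVD}_{r_k}\big(\mathcal M_k(G^t\times_{l<k}\Pi_{U_l^{t+1}})\big)$.

### 2.2 Anchored Refinement and Rank Selection

Under noise, we use the pursuit to remove the large components of $X^*$ from the residual. We then compute rough singular subspaces, called *anchors*, and keep them fixed during a final iteration.

**Algorithm 2 (input $\mathbf r$ and $t_{\max}$).**

1. *Batch 1.* Let $O$ be an orthonormal basis of the column space of $A$. View $O^\top Y$ as a tensor whose response modes keep their labels. For $l>d$, set $\widehat U_l={\rm SVD}_{r_l}(\mathcal M_l(O^\top Y))$.
2. *Batch 2.* Form $\widetilde Y=Y\times_{l>d}\widehat U_l^\top\in\mathbb R^{n\times q}$. Run Algorithm 1 on $(A,\widetilde Y)$ and call its iterate at time $t_{\max}$ $\check X$.
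3. *Batch 3.* Form $\widetilde Y$ in the same way. For $k\le d$, set $\widehat U_k={\rm SVD}_{r_k}\big(\mathcal M_k(\check X+A^\top(\widetilde Y-A\check X))\big)$.
4. *Batch 3.* Start from $X^0=0$ and iterate
$$
G^t=X^t+A^\top(Y-AX^t),\quad U_k={\rm SVD}_{r_k}\big(\mathcal M_k(G^t\times_{l\ne k}\widehat U_l^\top)\big),\quad X^{t+1}=G^t\times_{k\le D}\Pi_{U_k}.
$$
Return $\widehat X_{\mathbf r}=X^{t_{\max}}$.

To dispense with $\mathbf r$, run Algorithm 2 for every $\mathbf r$ with $r_k\in\{2^j\wedge p_k:j\ge0\}$. There are $J\le\prod_k(2+\log_2p_k)$ such vectors. Let $\widehat X$ be the output with the least residual $\|Y-A\widehat X_{\mathbf r}\|_{\rm F}$ on batch 4. The procedure uses only SVDs and linear least squares, and its only parameter is $t_{\max}$.

## 3 Theory of Global Convergence

We begin with Algorithm 1, for which the noise may be arbitrary.

**Theorem 1 (Global Convergence of Tucker Pursuit).** *Let $X$ be a fixed matrix with $P$ rows whose mode-$k$ unfolding has rank at most $r_k$ for each $k\le d$. Let $Y=AX+E$, where $A$ has i.i.d. $N(0,1/n)$ entries and $E$ is independent of $A$. There is $C_0$ such that, if*

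$$
\varepsilon:=C_0\sqrt{(\bar rh+K)/n}\le 1/2,
$$

*then with probability at least $1-Ce^{-p_1}$, simultaneously for all starts $U^0$ and all $t\ge0$,*

$$
\|X^t-X\|_{\rm F}\le2\varepsilon^t\|X\|_{\rm F}+2\varepsilon\|E\|_{\rm F}.
$$

The next two theorems concern model (1) under the Gaussian ensemble design.

**Theorem 2 (Oracle Inequality for a Given Input Rank).** *Suppose $\mathbf r\ge\mathbf r^*$ and $n\ge C(\bar rh+K)$. With probability at least $1-Ce^{-\underline p}$,*

$$
\|\widehat X_{\mathbf r}-X^*\|_{\rm F}^2\le C\Big(4^{-t_{\max}}\|X^*\|_{\rm F}^2+\frac{\sigma^2df}{n}+\sum_{k,j}\lambda_{kj}^2\,1\{\lambda_{kj}\le C\tau\}\Big).
$$

**Theorem 3 (Main Theorem).** *Suppose $n\ge C(\bar r^*h+K^*+\log J)$. With probability at least $1-Ce^{-\underline p}$,*

$$
\|\widehat X-X^*\|_{\rm F}^2\le C\Big(4^{-t_{\max}}\|X^*\|_{\rm F}^2+\frac{\sigma^2df^*}{n}+\sum_{k,j}\lambda_{kj}^2\,1\{\lambda_{kj}\le C\tau^*\}\Big). \tag{4}
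$$

If $\underline\lambda>C\tau^*$, the last sum vanishes. The remaining statistical error $\sigma^2df^*/n$ is the minimax rate; LZ, Theorem 4, prove the lower bound for ranks above an absolute constant. If some singular values lie below the threshold, (4) charges only their energy.

**Remark 1 (The role of the design).** The local theorems of LZ need only the tensor restricted isometry property. For $m=0$ that property already holds at $n\asymp pr+r^d$, which for small $r$ and $d\ge3$ is below the low-degree barrier $p^{d/2}$. A global theorem therefore cannot be expected from it alone. Lemma 1 supplies the additional property that we use.

## 4 Applications and Guarantees in Specific Scenarios

In Corollaries 1 and 2, take $t_{\max}\ge\log_2(\sqrt n\|X^*\|_{\rm F}/\sigma)$ when $\sigma>0$. All statements hold with probability at least $1-Ce^{-\underline p}$.

### 4.1 Scalar-on-tensor Regression

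**Corollary 1.** *Let $m=0$, $d\ge2$, $p_k=p$ and $r_k^*=r$, and suppose $n\ge C(rp^{d/2}+r^d)$.*

- *If $\sigma=0$, then $\|\widehat X-X^*\|_{\rm F}\le C2^{-t_{\max}}\|X^*\|_{\rm F}$.*
- *If $\sigma>0$, then $\|\widehat X-X^*\|_{\rm F}^2\le C\sigma^2(rp^{d/2}+r^d)/n$, with no condition on the singular values.*
- *If moreover $\underline\lambda^2\ge C\sigma^2p^{d/2}/n$, then $\|\widehat X-X^*\|_{\rm F}^2\le C\sigma^2(pr+r^d)/n$.*

Since $\|X^*\|_{\rm F}^2\ge r\underline\lambda^2$, condition (2) implies all of these hypotheses up to constants. Even for $\kappa=1$ and $r'=r$, the term $r^{d+1}$ in (2) improves to $r^d$.

When $r\ge p^{d/(2d-2)}$, the sample size is $O(r^d)$. This order is necessary for exact recovery, because the parameter set contains a linear space of dimension $r^d$. In the same range, the second bound is minimax optimal. Thus the statistical-computational gap closes at high rank.

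### 4.2 Rank-1 Tensor-on-tensor Regression

**Corollary 2.** *Let $X^*$ have rank one and norm $\lambda$, and put $s=\sigma^2/\lambda^2>0$. If*

$$
n\ge C\Big(h+\log J+s(\sqrt P+\bar p)+\min\{s^2Q,\ s\sqrt{PQ}\}\Big),
$$

*then $\|\widehat X-X^*\|_{\rm F}^2\le C\sigma^2\bar p/n$.*

Theorem 8 of LZ has $s^2Q$ in place of the minimum and assumes that $s$ is bounded.

### 4.3 Initialization for Riemannian Gauss–Newton

**Corollary 3.** *For any $d$ and $m$, suppose that $n\ge C(\bar r^*h+K^*)$, $\underline\lambda\ge C(\tau^*+\sigma\sqrt{df^*/n})$ and $t_{\max}\ge\log_2(C\|X^*\|_{\rm F}/\underline\lambda)$. Then $\widehat X_{\mathbf r^*}$ has Tucker rank $\mathbf r^*$ and satisfies the hypotheses of Theorem 2 of LZ. Hence RGN started there converges quadratically up to the statistical error.*

## 5 Computational Limits

For bounded ranks, $\tau^2$ has the order of

$$
\frac{\sigma^2}{n}\Big(\sqrt P+\sqrt{(n\wedge P)Q}+\bar p\Big).
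$$

The third term is the order of the statistical error itself. For $m=0$ and equal dimensions, Theorem 9 of LZ gives low-degree evidence that the first term and the condition $n\gtrsim\sqrt P$ are needed. We now treat the second term. For statistical query bounds on related association problems, see Diakonikolas et al. (2023).

From one batch with $\sigma>0$, consider testing $H_0:X^*=0$ against $H_1:X^*=\lambda u_1\circ\dots\circ u_D$. The vectors $u_k$ are independent and uniform on $\{\pm p_k^{-1/2}\}^{p_k}$.

**Theorem 4 (Low-degree Hardness).** *Let $L\ge1$ and $0<\alpha<1$, and suppose*

$$
\lambda^2\le c\,\alpha L^{-D/2}\,\sigma^2\sqrt{(n\wedge P)Q}\,/\,n .
$$

*Let $f$ be a polynomial of degree at most $L$ in $Y$, with coefficients depending arbitrarily on $A$. If $\mathbb E_{H_0}f=0$ and $\mathbb E_{H_0}f^2=1$, then $(\mathbb E_{H_1}f)^2\le\alpha/(1-\alpha)$.*

For logarithmic $L$, this matches the second term up to logarithmic factors. It is a statement about polynomial tests, and is evidence rather than proof of hardness for general algorithms.

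## 6 Technical Contributions

**A Uniform Bound over Subspaces.** Work in the setting of Theorem 1. Choose $U_k^*\in\mathbb O_{p_k,r_k}$ whose span contains the mode-$k$ fibers of $X$. For tuples $U$ and $\widetilde U$, define

$$
Z(U)=X-X(U),\qquad W(U)=(A^\top A-I)Z(U)+A^\top E,
$$

$$
B_k(\widetilde U)=\Pi_{\widetilde U_1}\otimes\dots\otimes\Pi_{\widetilde U_{k-1}}\otimes(\Pi_{\widetilde U_k}-\Pi_{U_k^*})\otimes I\otimes\dots\otimes I\in\mathbb R^{P\times P}.
$$

Then $G^t=X+W(U^t)$. The matrix $W$ is large, but a truncated SVD only compares its energy on subspaces of equal dimension. That comparison involves the traceless operator $B_k$.

**Lemma 1 (Uniform Cancellation).** *If $n\ge C(\bar rh+K)$, then with probability at least $1-Ce^{-p_1}$, for all $U,\widetilde U$ and $k\le d$,*

$$
|\langle W(U),B_k(\widetilde U)W(U)\rangle|\le C\,\frac{\bar rh+K}{n}\,\big(\|Z(U)\|_{\rm F}+\|E\|_{\rm F}\big)^2 .
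$$

A union bound over all low-rank errors would also have to cover the core tensor. For side $p$, it would ask for $n\gtrsim p^{(d-1)/2}r^{(d+1)/2}$. After the refit, the core is determined by $U$ and by the design restricted to a small product subspace. We condition on that restriction and chain over $O(pr)$ parameters, normalized so that no singular value enters.

**Anchors without a Spectral Gap.** The next lemma is a gap-free relative of the one-sided perturbation bounds of Cai and Zhang (2018).

**Lemma 2.** *Let $M$ have rank at most $r$, let $\Pi$ project onto its row space, and put $\widehat U={\rm SVD}_r(M+W)$. For every real $a$,*

$$
\|\widehat U_\perp^\top M\|^2\le6\|W\Pi\|^2+4\|WW^\top-aI\|.
$$

**Anchored Refinement.** Iterating the argument behind Theorem 10 of LZ gives a deterministic result. It needs only constant angles between subspaces.

**Lemma 3.** *Let $\mathbf r\ge\mathbf r^*$. Suppose $\|\Pi_V(A^\top A-I)\Pi_V\|\le c$ for all $V=V_1\otimes\dots\otimes V_d$ with $\dim V_k\le3r_k$. For each $k\le D$, let $S_k$ have orthonormal columns and satisfy $\|\widehat U_{k\perp}^\top S_k\|\le1/2$. Put*

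$$
\beta^2=\sum_{k\le D}\|(I-\Pi_{S_k})\mathcal M_k(X^*)\|_{\rm F}^2 .
$$

*Then the iterates in Step 4 of Algorithm 2 satisfy*

$$
\|X^t-X^*\|_{\rm F}\le2^{-t}\|X^*\|_{\rm F}+C\big(\beta+\|A^\top E\|_{\mathbf r}\big).
$$

## 7 Conclusion and Discussions

Under the Gaussian design, tensor-on-tensor regression can be solved globally with a sample size determined by the dimensions and the true rank. Several points remain open. We have not shown that the factor $r$ in $rp^{d/2}$, or the factor $q$ in (3), is necessary when the ranks grow. For $d=1$, Theorem 6 of LZ is already free of $\kappa$, and its hypotheses can be weaker than ours. Our proofs use Gaussian conditioning, and we make no claim that RGD or RGN converges from an arbitrary start.

# Supplement

## A Additional Notation and Preliminaries

We use three standard facts. In each, $u\ge1$.

**(F1)** For a standard Gaussian vector $g$ and a square matrix $H$, the quantity $|g^\top Hg-{\rm tr}H|$ is at most $C(\sqrt u\|H\|_{\rm F}+u\|H\|)$, both in $L^u$ and with probability at least $1-e^{-u}$ (Rudelson and Vershynin, 2013).

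**(F2)** For a standard Gaussian $a\times b$ matrix $G$, we have $\|GG^\top-bI\|\le C(\sqrt{b(a+u)}+a+u)$ with probability at least $1-2e^{-u}$ (Vershynin, 2018, Theorem 4.6.1).

**(F3)** An $\eta$-separated subset of the unit ball of an $N$-dimensional normed space has at most $(1+2/\eta)^N$ points. If a function of $\ell$ arguments is a seminorm in each, its supremum over the unit balls is at most twice its maximum over $1/(2\ell)$-nets. This follows by replacing the arguments one at a time.

Put $N=\sum_{k\le d}p_kr_k\le dp_1\bar r$. Let $\mathbb V$ be the family of subspaces $V_1\otimes\dots\otimes V_d$ with $\dim V_k\le7r_k$.

**Lemma 4.** *Let $E$ be independent of $A$, let $n\ge C(K+N)$, and put $\delta=C\sqrt{(K+N)/n}$. With probability at least $1-Ce^{-N}$, all $V\in\mathbb V$ satisfy*

$$
\|\Pi_V(A^\top A-I)\Pi_V\|\le\delta,\qquad\|\Pi_VA^\top E\|_{\rm F}\le\delta\|E\|_{\rm F}. \tag{5}
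$$

*Under the Gaussian ensemble design, also $\|A^\top E\|_{\mathbf r}\le C\sigma\sqrt{df/n}$ with the same probability.*

**Proof.** Let $T,T'$ be Kronecker products of fixed $p_k\times7r_k$ matrices of operator norm at most one. Apply (F2) on the sum of their ranges, and apply Gaussian concentration given $E$. For $u\le n$, with probability at least $1-3e^{-u}$,

$$
\|T^\top(A^\top A-I)T'\|\le C\sqrt{(K+u)/n},\qquad\|T^\top A^\top E\|_{\rm F}\le C\|E\|_{\rm F}\sqrt{(K+u)/n}.
$$

Both left sides are seminorms in each factor. So (F3) and a union bound with $u=CN$ give (5).

For the last claim, condition on an $A$ satisfying the first bound in (5). For fixed $p_k\times r_k$ contractions $T_k$, the map $E\mapsto(A^\top E)\times_{k\le D}T_k^\top$ has rank at most $Kq$ and norm at most $\sqrt{1+\delta}$. Its value therefore has norm at most $C\sigma\sqrt{(Kq+u)/n}$ with probability at least $1-e^{-u}$. Use (F3) with $u=C\sum_{k\le D}p_kr_k$. ∎

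Our sample size conditions make $\delta$ smaller than any prescribed constant, and we always take $\delta\le1/2$.

We also record an elementary fact. If $\|\widehat U_\perp^\top S\|\le1/2$ and the mode-$l$ fibers of a tensor $F$ lie in the span of $S$, then

$$
\|F\|_{\rm F}\le\sqrt{4/3}\,\|F\times_l\widehat U^\top\|_{\rm F}. \tag{6}
$$

## B Proofs in Section 3

### B.1 Proof of Theorem 1

Work on the events of Lemmas 1 and 4. Put $\eta=\|E\|_{\rm F}$ and $\varepsilon_0^2=(\bar rh+K)/n$, so that $\delta\le C\varepsilon_0$.

The normal equations for $X(U)$ give $\Pi_UW(U)=-\Pi_UZ(U)$. Hence $Z(U)=(I-\Pi_U)X-\Pi_UW(U)$. By (5), $\|\Pi_UW(U)\|_{\rm F}\le\delta(\|Z(U)\|_{\rm F}+\eta)$, and so

$$
\|Z(U)\|_{\rm F}\le2\|(I-\Pi_U)X\|_{\rm F}+2\delta\eta. \tag{7}
$$

Fix $t$ and write $e_t=\|Z(U^t)\|_{\rm F}$, $W=W(U^t)$, $\widetilde U=U^{t+1}$ and $B_k=B_k(\widetilde U)$. Define

$$
H_k=X\times_{l<k}\Pi_{\widetilde U_l}\times_k(I-\Pi_{\widetilde U_k}).
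$$

Then $(I-\Pi_{\widetilde U})X=\sum_kH_k$, $B_kX=-H_k$ and $\langle X,H_k\rangle=\|H_k\|_{\rm F}^2$.

The subspace $\widetilde U_k$ captures at least as much energy of $\mathcal M_k(G^t\times_{l<k}\Pi_{\widetilde U_l})$ as $U_k^*$ does. This says that $\langle G^t,B_kG^t\rangle\ge0$. Substituting $G^t=X+W$ gives

$$
\|H_k\|_{\rm F}^2\le-2\langle H_k,W\rangle+\langle W,B_kW\rangle .
$$

The columns of $H_k$ and $Z(U^t)$ lie in a common member of $\mathbb V$. By (5) and Lemma 1,

$$
\|H_k\|_{\rm F}^2\le2\delta(e_t+\eta)\|H_k\|_{\rm F}+C\varepsilon_0^2(e_t+\eta)^2 .
$$

Thus $\|H_k\|_{\rm F}\le C\varepsilon_0(e_t+\eta)$. For large enough $C_0$, (7) now yields

$$
e_{t+1}\le\varepsilon(e_t+\eta),\qquad e_0\le2\|X\|_{\rm F}+2\varepsilon\eta .
$$

Since $\varepsilon\le1/2$, induction gives $e_t\le2\varepsilon^t\|X\|_{\rm F}+2\varepsilon\eta$. ∎

### B.2 Proof of Theorem 2

We first analyze one spectral step on a fresh batch.

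**Lemma 5.** *Fix $X,\check X\in\mathbb R^{P\times q}$, $E\in\mathbb R^{n\times q}$ and $k\le d$, with ${\rm rank}\,\mathcal M_k(X)\le r_k$. Let $Y=AX+E$, $n\ge6p_k$, and $\widehat U_k={\rm SVD}_{r_k}(\mathcal M_k(\check X+A^\top(Y-A\check X)))$. With probability at least $1-2e^{-p_k}$,*

$$
\|\widehat U_{k\perp}^\top\mathcal M_k(X)\|^2\le C\big(\|X-\check X\|_{\rm F}^2+\|E\|_{\rm F}^2\big)\,h/n .
$$

**Proof.** Put $Z=X-\check X$, $R=AZ+E$ and $W=A^\top R-Z$. The matrix being truncated is $\mathcal M_k(X+W)$. Let $\rho^2=\|Z\|_{\rm F}^2+\|E\|_{\rm F}^2$ and $u=6p_k$.

For a fixed $H$ with $\|H\|_{\rm F}=1$, we have $\langle H,W\rangle=(\langle AH,AZ\rangle-\langle H,Z\rangle)+\langle AH,E\rangle$. By (F1) and Gaussian moments,

$$
\|\langle H,W\rangle\|_{L^{2u}}\le C\rho\sqrt{u/n}. \tag{8}
$$

Let $\Pi$ project onto the row space of $\mathcal M_k(X)$. Take $1/4$-nets of the unit spheres of $\mathbb R^{p_k}$ and of that row space, which give at most $9^{2p_k}$ pairs. Markov's inequality and (8) show that $\|\mathcal M_k(W)\Pi\|^2\le C\rho^2p_k/n$ with probability at least $1-e^{-p_k}$.

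Next fix a unit vector $x\in\mathbb R^{p_k}$. Let $\Pi_x$ be the projection of $\mathbb R^P$ that acts as $xx^\top$ on mode $k$. Its rank is $b=P/p_k$. Let $Z_j,E_j,R_j,W_j$ denote the $j$th columns, and put $\rho_j^2=\|Z_j\|_2^2+\|E_j\|_2^2$.

Choose a unit vector $g$ in the range of $\Pi_x$ with $\Pi_xZ_j\in\mathbb Rg$. The projection $\Pi_x-gg^\top$ annihilates $Z_j$, so $A(\Pi_x-gg^\top)$ is independent of $R_j$. Therefore

$$
\|\Pi_xW_j\|_2^2=\langle g,W_j\rangle^2+\|R_j\|_2^2\,\chi^2_{b-1}/n,
$$

with the chi-square variable independent of $R_j$. The $L^u$ norm of $\|R_j\|_2^2$ is at most $C\rho_j^2$, since $u\le n$. Applying (8) to column $j$, and (F1) to the chi-square variable, we get

$$
\Big\|\,\|\Pi_xW_j\|_2^2-b\|R_j\|_2^2/n\Big\|_{L^u}\le C\rho_j^2(\sqrt{ub}+u)/n\le C\rho_j^2h/n .
$$

Sum over $j$ by Minkowski's inequality. Note that $\|\Pi_xW\|_{\rm F}^2=x^\top\mathcal M_k(W)\mathcal M_k(W)^\top x$, and that $a=b\|R\|_{\rm F}^2/n$ does not depend on $x$. Markov's inequality on a $1/4$-net gives

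$$
\|\mathcal M_k(W)\mathcal M_k(W)^\top-aI\|\le C\rho^2h/n
$$

with probability at least $1-e^{-p_k}$. Lemma 2 completes the proof. ∎

We prove the theorem in three steps.

**Step 1: response anchors.** Condition on the design of batch 1, and assume the first bound in (5). Then $O^\top Y=O^\top AX^*+O^\top E$, where $O^\top E$ has $(n\wedge P)Q$ independent $N(0,\sigma^2/n)$ entries. For $l>d$, Lemma 2 and (F2) with $u=p_l$ give

$$
\|\widehat U_{l\perp}^\top\mathcal M_l(O^\top AX^*)\|^2\le C\sigma^2\big(\sqrt{(n\wedge P)Q}+p_l\big)/n .
$$

For any $x\in\mathbb R^{p_l}$, (5) shows that

$$
\|x^\top\mathcal M_l(O^\top AX^*)\|_2=\|A(X^*\times_lx^\top)\|_{\rm F}\ge\|x^\top\mathcal M_l(X^*)\|_2/\sqrt2 .
$$

Hence

$$
\|\widehat U_{l\perp}^\top\mathcal M_l(X^*)\|\le\gamma_0:=C\tau,\qquad l>d. \tag{9}
$$

**Step 2: covariate anchors.** Condition on batch 1 and put $\widetilde X=X^*\times_{l>d}\widehat U_l^\top$. In batches 2 and 3 we have $\widetilde Y=A\widetilde X+\widetilde E$, where $\widetilde E$ has $nq$ independent $N(0,\sigma^2/n)$ entries. In each, $\|\widetilde E\|_{\rm F}^2\le2\sigma^2q$ with probability at least $1-e^{-n/8}$. Theorem 1 gives

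$$
\|\check X-\widetilde X\|_{\rm F}\le2^{1-t_{\max}}\|X^*\|_{\rm F}+\sigma\sqrt{2q}.
$$

Condition also on batch 2 and on the noise of batch 3. Lemma 5 then gives

$$
\|\widehat U_{k\perp}^\top\mathcal M_k(\widetilde X)\|\le\gamma:=C\big(\tau+2^{-t_{\max}}\|X^*\|_{\rm F}\sqrt{h/n}\big),\qquad k\le d. \tag{10}
$$

**Step 3: the energy missed by the anchors.** For $l>d$, let $S_l$ hold the left singular vectors of $\mathcal M_l(X^*)$ with singular value above $2\gamma_0$. For $k\le d$, let $S_k$ hold those of $\mathcal M_k(\widetilde X)$ with singular value above $2\gamma$. By (9) and (10), $\|\widehat U_{k\perp}^\top S_k\|\le1/2$ for all $k\le D$.

It remains to bound $\beta$ in Lemma 3. The response modes contribute

$$
\beta_1^2=\sum_{l>d}\sum_j\lambda_{lj}^2\,1\{\lambda_{lj}\le2\gamma_0\}.
$$

Put $X'=X^*\times_{l>d}\Pi_{S_l}$ and $\widetilde X'=X'\times_{l>d}\widehat U_l^\top$. Both $\|X^*-X'\|_{\rm F}$ and $\|\widetilde X-\widetilde X'\|_{\rm F}$ are at most $\beta_1$. Fix $k\le d$ and let $a=(4/3)^{m/2}$. By (6),

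$$
\|x^\top\mathcal M_k(X')\|_2\le a\|x^\top\mathcal M_k(\widetilde X')\|_2\quad\text{for all }x. \tag{11}
$$

Let $\widetilde\lambda_j\le\lambda_{kj}$ be the singular values of $\mathcal M_k(\widetilde X)$. From (11) and the triangle inequality,

$$
\|(I-\Pi_{S_k})\mathcal M_k(X^*)\|_{\rm F}\le(1+a)\beta_1+a\Big(\sum_j\widetilde\lambda_j^2\,1\{\widetilde\lambda_j\le2\gamma\}\Big)^{1/2}.
$$

By (11) and the min-max principle, each singular value of $\mathcal M_k(X')$ is at most $a$ times the corresponding one of $\mathcal M_k(\widetilde X')$. Mirsky's inequality says that the vector of singular values is 1-Lipschitz from the Frobenius norm to $\ell_2$. Using it twice,

$$
\lambda_{kj}\le a\widetilde\lambda_j+v_j,\qquad\text{where }v_j\ge0\text{ and }\|v\|_2\le(1+a)\beta_1 .
$$

If $\widetilde\lambda_j\le2\gamma$, then either $\lambda_{kj}\le4a\gamma$ or $\lambda_{kj}\le2v_j$. Consequently

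$$
\sum_j\widetilde\lambda_j^2\,1\{\widetilde\lambda_j\le2\gamma\}\le\sum_j\lambda_{kj}^2\,1\{\lambda_{kj}\le4a\gamma\}+C\beta_1^2 .
$$

A singular value below $4a\gamma$ is at most $C\tau$ or at most $C2^{-t_{\max}}\|X^*\|_{\rm F}\sqrt{h/n}$. At most $\bar r$ singular values of this mode are nonzero, and $\bar rh\le n$. Therefore

$$
\beta^2\le C\sum_{k,j}\lambda_{kj}^2\,1\{\lambda_{kj}\le C\tau\}+C4^{-t_{\max}}\|X^*\|_{\rm F}^2 .
$$

Apply Lemma 4 to batch 3, and then Lemma 3. The latter is deterministic, so it is harmless that the anchors depend on this batch. We have used a bounded number of events, each failing with probability at most $Ce^{-\underline p}$. ∎

### B.3 Proof of Theorem 3

The grid contains some $\mathbf r$ with $\mathbf r^*\le\mathbf r\le2\mathbf r^*$. By Theorem 2, this candidate satisfies (4).

Condition on the first three batches, and let $Z_1,\dots,Z_J$ be the differences between $X^*$ and the candidates. Put $u=\log J+\underline p$. By (F1) and Gaussian tails, with probability at least $1-Ce^{-\underline p}$, batch 4 satisfies, for all $j$,

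$$
\tfrac12\|Z_j\|_{\rm F}^2\le\|AZ_j\|_{\rm F}^2\le\tfrac32\|Z_j\|_{\rm F}^2,\qquad|\langle AZ_j,E\rangle|\le\sigma\|AZ_j\|_{\rm F}\sqrt{2u/n}.
$$

It follows that

$$
\tfrac13\|Z_j\|_{\rm F}^2-\frac{6\sigma^2u}{n}\le\|AZ_j+E\|_{\rm F}^2-\|E\|_{\rm F}^2\le2\|Z_j\|_{\rm F}^2+\frac{6\sigma^2u}{n}.
$$

The selected candidate thus has squared error at most $6\min_j\|Z_j\|_{\rm F}^2+36\sigma^2u/n$. Finally, $u\le C\,df^*$. ∎

## C Proofs in Section 4

In Corollary 1, we have $h\le2p^{d/2}$, $\log J\le Cp$ and $(\tau^*)^2\le C\sigma^2p^{d/2}/n$. The sum in (4) has at most $dr$ nonzero terms, each at most $C(\tau^*)^2$. It vanishes if $\sigma=0$ or $\underline\lambda>C\tau^*$. This gives the three claims.

In Corollary 2, either of $n\ge Cs^2Q$ and $n\ge Cs\sqrt{PQ}$ makes $s\sqrt{(n\wedge P)Q}/n$ small. Hence $\lambda>C\tau^*$, and (4) applies with $df^*\le C\bar p$.

Theorem 2 of LZ assumes the restricted isometry property at rank $2\mathbf r^*$. When the isometry constants at ranks $2\mathbf r^*$ and $3\mathbf r^*$ are at most $1/2$, its initialization condition holds within distance $c\underline\lambda$ of $X^*$. For Corollary 3, Lemma 4 gives the isometry and our Theorem 2 gives the distance. The output has rank at most $\mathbf r^*$ by construction, and at least $\mathbf r^*$ by Weyl's inequality. ∎

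## D Proof in Section 5

Put $u=u_1\otimes\dots\otimes u_d$ and $v=u_{d+1}\otimes\dots\otimes u_D$. Given $A$, the matrix $\sqrt nY/\sigma$ is standard Gaussian under $H_0$. Under $H_1$ it is shifted by $S=(\sqrt n\lambda/\sigma)Auv^\top$.

In such an additive Gaussian model, the projection of the likelihood ratio onto polynomials of degree at most $L$ has squared norm $\sum_{j=0}^L\mathbb E\langle S,S'\rangle^j/j!$, where $S'$ is an independent copy (Kunisky et al., 2019, Theorem 2.6). Apply this given $A$, average over $A$, and use Cauchy–Schwarz:

$$
(\mathbb E_{H_1}f)^2\le\sum_{j=1}^L\frac{\mathbb E\langle S,S'\rangle^j}{j!},\qquad\langle S,S'\rangle=\frac{n\lambda^2}{\sigma^2}\langle Au,Au'\rangle\langle v,v'\rangle .
$$

Khintchine's inequality gives $\|\langle u_k,u_k'\rangle\|_{L^j}\le\sqrt{j/p_k}$. By (F1), $\|\langle Au,Au'\rangle-\langle u,u'\rangle\|_{L^j}\le Cj/\sqrt n$. By independence,

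$$
\|\langle S,S'\rangle\|_{L^j}\le C\,\frac{n\lambda^2}{\sigma^2}\Big(\frac{j^{d/2}}{\sqrt P}+\frac j{\sqrt n}\Big)\frac{j^{m/2}}{\sqrt Q}\le\frac{Cn\lambda^2j^{D/2+1}}{\sigma^2\sqrt{(n\wedge P)Q}} .
$$

Since $j!\ge(j/e)^j$, the $j$th term of the sum is at most $\alpha^j$. This proves Theorem 4. ∎

## E Proofs in Section 6

### E.1 Proof of Lemma 1

Condition on $E$. Put $\eta=\|E\|_{\rm F}$ and $E_0=E/\eta$, with $E_0=0$ if $\eta=0$. Let $\Omega$ be the event that (5) holds for $E_0$.

**Step 1: a scale-free parameter set.** Let $\mathcal L_k=\{X\times_kT:T\in\mathbb R^{p_k\times p_k}\}$. This is a fixed linear space of dimension at most $p_kr_k$. Let $\Theta$ consist of all

$$
\theta=(U,\widetilde U,x_1,\dots,x_d,s),\qquad U_k,\widetilde U_k\in\mathbb O_{p_k,r_k},\quad x_k\in\mathcal L_k,\quad\|x_k\|_{\rm F}\le1,\quad s\in[0,1].
$$

Measure distance by the maximum of the operator norm distances of the $U_k$ and $\widetilde U_k$, the Frobenius distances of the $x_k$, and $|s-s'|$. Then $\Theta$ lies in the unit ball of a normed space of dimension at most $3N+1$.

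Define $b_\theta=\sum_kx_k\times_{l<k}\Pi_{U_l}$. Let $C_\theta$ be the least-norm minimizer of $\|Ab_\theta+sE_0-AX'\|_{\rm F}$ over $X'$ with columns in ${\rm span}(U)$. Put

$$
Z_\theta=b_\theta-C_\theta,\quad R_\theta=AZ_\theta+sE_0,\quad W_\theta=A^\top R_\theta-Z_\theta,\quad F_k(\theta)=\langle W_\theta,B_k(\widetilde U)W_\theta\rangle .
$$

Given $U$ and $\widetilde U$, let $\rho=\|(I-\Pi_U)X\|_{\rm F}+\eta$, which is at most $\|Z(U)\|_{\rm F}+\eta$. If $\rho=0$, then $W(U)=0$ on $\Omega$. Otherwise choose

$$
x_k=X\times_k(I-\Pi_{U_k})/\rho,\qquad s=\eta/\rho .
$$

This defines a point of $\Theta$, because $\|X\times_k(I-\Pi_{U_k})\|_{\rm F}\le\|(I-\Pi_U)X\|_{\rm F}$. Telescoping gives $\rho b_\theta=(I-\Pi_U)X$. On $\Omega$ the least squares solutions are unique, so $Z(U)=\rho Z_\theta$ and $W(U)=\rho W_\theta$. It therefore suffices to prove

$$
\sup_{\theta\in\Theta}|F_k(\theta)|\le C(\bar rh+K)/n. \tag{12}
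$$

**Step 2: Lipschitz bounds.** Fix $\theta,\theta'$ at distance $\varrho$. Let $V_l$ be spanned by $U_l^*,U_l,U_l',\widetilde U_l,\widetilde U_l'$ and the mode-$l$ fibers of $x_l$ and $x_l'$. Then $V=\bigotimes_lV_l$ is a deterministic member of $\mathbb V$. It contains the columns of $b_\theta,b_{\theta'},Z_\theta$ and $Z_{\theta'}$. In particular, $R_\theta$ and $R_{\theta'}$ are functions of $A\Pi_V$.

We have $\|b_\theta\|_{\rm F}\le d$, $\|b_\theta-b_{\theta'}\|_{\rm F}\le C\varrho$ and $\|\Pi_U-\Pi_{U'}\|\le2d\varrho$. The normal equations give

$$
Z_\theta=(I-\Pi_U)b_\theta-\Pi_UW_\theta,\qquad W_\theta=(A^\top A-I)Z_\theta+sA^\top E_0. \tag{13}
$$

On $\Omega$, (5) gives $\|\Pi_VW_\theta\|_{\rm F}\le\delta(\|Z_\theta\|_{\rm F}+1)$, whence $\|Z_\theta\|_{\rm F}\le2d+1$. Subtract the two instances of (13), and write

$$
\Pi_UW_\theta-\Pi_{U'}W_{\theta'}=\Pi_U(W_\theta-W_{\theta'})+(\Pi_U-\Pi_{U'})\Pi_VW_{\theta'} .
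$$

This gives $\|Z_\theta-Z_{\theta'}\|_{\rm F}\le C\varrho+\delta(\|Z_\theta-Z_{\theta'}\|_{\rm F}+\varrho)$, so $\|Z_\theta-Z_{\theta'}\|_{\rm F}\le C\varrho$. Using (5) again, on $\Omega$,

$$
\begin{aligned}
&\|R_\theta\|_{\rm F}\le C,&&\|R_\theta-R_{\theta'}\|_{\rm F}\le C\varrho,\\
&\|\Pi_VW_\theta\|_{\rm F}\le C\delta,&&\|\Pi_V(W_\theta-W_{\theta'})\|_{\rm F}\le C\delta\varrho .
\end{aligned} \tag{14}
$$

In particular, $F_k$ is continuous on $\Theta$ whenever $\Omega$ occurs.

**Step 3: increments.** Write $B=B_k(\widetilde U)$, $B'=B_k(\widetilde U')$ and $\nu=r_1P/p_1$. These symmetric matrices have the following properties.

- $\|B\|\le1$ and $\|B-B'\|\le2d\varrho$.
- Each has rank at most $2r_1\cdots r_kp_{k+1}\cdots p_d\le2\nu$.
- Each commutes with $\Pi_V$, factor by factor.
- ${\rm tr}(B\Pi_{V^\perp})={\rm tr}(B'\Pi_{V^\perp})=0$. Indeed, the $k$th Kronecker factor of each of $B$, $B\Pi_V$, $B'$ and $B'\Pi_V$ is a difference of two projections of rank $r_k$.

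Now

$$
F_k(\theta)-F_k(\theta')=\langle W_\theta-W_{\theta'},B(W_\theta+W_{\theta'})\rangle+\langle W_{\theta'},(B-B')W_{\theta'}\rangle .
$$

Split both terms along $V\oplus V^\perp$. On $\Omega$, the parts in $V$ total at most $C\delta^2\varrho$, by (14).

Since $\Pi_{V^\perp}W_\theta=\Pi_{V^\perp}A^\top R_\theta$, each part in $V^\perp$ has the form $\langle A^\top R_1,T\Pi_{V^\perp}A^\top R_2\rangle$. Here $T$ is $B$ or $B-B'$, and $R_1,R_2$ are functions of $A\Pi_V$. Condition on $A\Pi_V$. The expression is then a quadratic form in the independent standard Gaussian coordinates of $\sqrt nA\Pi_{V^\perp}$. Its matrix is $n^{-1}R_1R_2^\top\otimes T|_{V^\perp}$, which has trace zero. By (F1), with probability at least $1-e^{-u}$ its absolute value is at most

$$
C\|R_1\|_{\rm F}\|R_2\|_{\rm F}\|T\|\,(\sqrt{\nu u}+u)/n .
$$

This probability statement does not involve $\Omega$. On $\Omega$, (14) gives $\|R_1\|_{\rm F}\|R_2\|_{\rm F}\|T\|\le C\varrho$ for both terms. Hence

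$$
\mathbb P\Big(\Omega\cap\Big\{|F_k(\theta)-F_k(\theta')|>C\varrho\Big(\delta^2+\frac{\sqrt{\nu u}+u}{n}\Big)\Big\}\Big)\le2e^{-u}. \tag{15}
$$

**Step 4: chaining.** Let $\Theta_0$ be a single point with all $x_k=0$ and $s=0$, at which $F_k=0$. For $j\ge1$, let $\Theta_j$ be a maximal $2^{-j}$-separated subset of $\Theta$. By (F3), $|\Theta_j|\le e^{CjN}$.

Link each point of $\Theta_j$ to a nearest point of $\Theta_{j-1}$, at distance at most $2^{2-j}$. Apply (15) to these links with $u=C'jN$, where $C'$ is a large enough constant. The failure probabilities sum to at most $Ce^{-N}$. Outside these failures and on $\Omega$, summing along chains and using continuity gives

$$
\sup_\Theta|F_k|\le C\sum_{j\ge1}2^{-j}\Big(\delta^2+\frac{\sqrt{\nu jN}+jN}{n}\Big)\le C\,\frac{K+N+\sqrt{\nu N}}{n}.
$$

Since $p_1$ is the largest covariate dimension, $N\le dp_1\bar r$ and $\nu N\le d\bar r^2P$. This proves (12). ∎

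### E.2 Proof of Lemma 2

If $r$ equals the number of rows, there is nothing to prove. Otherwise write

$$
(M+W)(M+W)^\top=(M+W\Pi)(M+W\Pi)^\top+W(I-\Pi)W^\top .
$$

Put $\gamma=\|W(I-\Pi)W^\top-aI\|$, so that $\gamma\le\|WW^\top-aI\|+\|W\Pi\|^2$.

The first summand on the right has rank at most $r$. By Weyl's inequality, the $(r+1)$th eigenvalue of the left side is at most $a+\gamma$. For a unit vector $x$ orthogonal to $\widehat U$, it follows that

$$
\|x^\top(M+W\Pi)\|_2^2+a-\gamma\le a+\gamma .
$$

Thus $\|x^\top M\|_2^2\le2\|W\Pi\|^2+4\gamma$, which gives the claim. ∎

### E.3 Proof of Lemma 3

Put $X^\circ=X^*\times_{k\le D}\Pi_{S_k}$. It has Tucker rank at most $\mathbf r$, and $\|X^*-X^\circ\|_{\rm F}\le\beta$. Write $e_t=\|X^t-X^*\|_{\rm F}$. We have

$$
G^t-X^\circ=(X^*-X^\circ)+(A^\top A-I)(X^*-X^t)+A^\top E .
$$

The isometry hypothesis gives

$$
\omega:=\|G^t-X^\circ\|_{\mathbf r}\le\beta+ce_t+\|A^\top E\|_{\mathbf r}.
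$$

Fix $k$, and set $M=\mathcal M_k(X^\circ\times_{l\ne k}\widehat U_l^\top)$ and $W=\mathcal M_k((G^t-X^\circ)\times_{l\ne k}\widehat U_l^\top)$. The $r_k$ largest singular values of $W$ have $\ell_2$ norm at most $\omega$. Since $M$ has rank at most $r_k$, Weyl's inequality shows that the $j$th singular value of $U_{k\perp}^\top(M+W)$ is at most the $j$th singular value of $W$. With $\Pi$ the projection onto the row space of $M$,

$$
\|U_{k\perp}^\top M\|_{\rm F}\le\|U_{k\perp}^\top(M+W)\Pi\|_{\rm F}+\|W\Pi\|_{\rm F}\le2\omega .
$$

Applying (6) in each mode $l\ne k$ gives $\|U_{k\perp}^\top\mathcal M_k(X^\circ)\|_{\rm F}\le C\omega$. Hence

$$
\|X^{t+1}-X^\circ\|_{\rm F}\le\omega+\sum_k\|U_{k\perp}^\top\mathcal M_k(X^\circ)\|_{\rm F}\le C\omega .
$$

For small enough $c$, this yields $e_{t+1}\le e_t/2+C(\beta+\|A^\top E\|_{\mathbf r})$. Iterating from $e_0=\|X^*\|_{\rm F}$ finishes the proof. ∎

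## References

- Ben Arous, G., Huang, D. Z. and Huang, J. (2023). Long random matrices and tensor unfolding. *Ann. Appl. Probab.* 33.
- Cai, J.-F., Miao, L., Wang, Y. and Xian, Y. (2020). Provable near-optimal low-multilinear-rank tensor recovery. arXiv:2007.08904.
- Cai, T. T. and Zhang, A. (2018). Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics. *Ann. Statist.* 46.
- Chen, H., Raskutti, G. and Yuan, M. (2019). Non-convex projected gradient descent for generalized low-rank tensor regression. *J. Mach. Learn. Res.* 20.
- Diakonikolas, I., Kane, D. M., Luo, Y. and Zhang, A. (2023). Statistical and computational limits for tensor-on-tensor association detection. *COLT*.
- Foucart, S. (2011). Hard thresholding pursuit: an algorithm for compressive sensing. *SIAM J. Numer. Anal.* 49.
- Golub, G. H. and Pereyra, V. (1973). The differentiation of pseudo-inverses and nonlinear least squares problems whose variables separate. *SIAM J. Numer. Anal.* 10.
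- Goulart, J. H. de M. and Favier, G. (2017). Low-rank tensor recovery using sequentially optimal modal projections in iterative hard thresholding (SeMPIHT). *SIAM J. Sci. Comput.* 39.
- Han, R., Willett, R. and Zhang, A. R. (2022). An optimal statistical and computational framework for generalized tensor estimation. *Ann. Statist.* 50.
- Kunisky, D., Wein, A. S. and Bandeira, A. S. (2019). Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636.
- Lee, C. and Wang, M. (2023). Statistical and computational rates in high rank tensor estimation. arXiv:2304.04043.
- Lock, E. F. (2018). Tensor-on-tensor regression. *J. Comput. Graph. Statist.* 27.
- Luo, Y. and Zhang, A. R. (2024). Tensor-on-tensor regression: Riemannian optimization, over-parameterization, statistical-computational gap, and their interplay. *Ann. Statist.* 52; arXiv:2206.08756.
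- Mu, C., Huang, B., Wright, J. and Goldfarb, D. (2014). Square deal: lower bounds and improved relaxations for tensor recovery. *ICML*.
- Rauhut, H., Schneider, R. and Stojanac, Ž. (2017). Low rank tensor recovery via iterative hard thresholding. *Linear Algebra Appl.* 523.
- Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* 18.
- Tong, T., Ma, C., Prater-Bennette, A., Tripp, E. and Chi, Y. (2022). Scaling and scalability: provable nonconvex low-rank tensor estimation from incomplete measurements. *J. Mach. Learn. Res.* 23.
- Vannieuwenhoven, N., Vandebril, R. and Meerbergen, K. (2012). A new truncation strategy for the higher-order singular value decomposition. *SIAM J. Sci. Comput.* 34.
- Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.
- Zhang, A. and Xia, D. (2018). Tensor SVD: statistical and computational limits. *IEEE Trans. Inform. Theory* 64.
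- Zhou, Y. and Zhang, F. (2026). Guaranteed low-rank tensor recovery from modewise measurements via normalized block-weighted Riemannian gradient descent. arXiv:2609.24679.
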